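\documentclass[aps,pre,10pt,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\braket}[2]{\langle #1\vert #2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Proving the Sparsity of Quantum Chaotic Eigenstates Using Periodic Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dictionary learning has recently been used to search for the building blocks of chaotic eigenfunctions. For the quantum baker map in dimension $D=242$, a trained dictionary of $1.2D$ localized atoms reconstructed held-out eigenstates with mean fidelity $0.876$, and its atoms resembled scar functions. Here we prove that scar functions themselves reach any prescribed fidelity below one, in every sufficiently large even dimension and without training. For any $\eta>0$, a set of $(1+\eta)D$ scar functions of period $\log_2D+O(\log\log D)$ reconstructs all but $O(D/\log^3D)$ eigenstates, each from $O(D/\log D)$ atoms. A vanishing fraction of auxiliary atoms extends the result to every eigenstate. The dictionary size and the period are optimal to leading order. For strongly localized atoms, the sparsity has the optimal order among stable representations that are banded in quasienergy. We also construct a second dictionary with the same guarantees, whose atoms are more localized and have vanishing overlap with typical scar functions. Periodic orbits are therefore sufficient for a sparse localized representation, but they are not its only source.
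\end{abstract}

\maketitle

\section{Introduction}

Constrained trainable models are now a common way of extracting structure from physical data. Physics-informed networks build known laws into the objective \cite{Raissi}, and neural quantum states parametrize wave functions \cite{Carleo}. Sparse coding looks for a dictionary of elementary vectors, called atoms, of which each observation needs only a small fraction \cite{Olshausen}.

Montes, Borondo, and Carlo brought these ideas to quantum chaos \cite{MBC}. They trained $M=290$ atoms on $218$ eigenstates of the quantum baker map with $D=242$, favoring localization in phase space. With $K=20$ active atoms, the other $24$ eigenstates were reconstructed with mean fidelity $0.876$ and minimum $0.679$. Many atoms resembled scar functions, and the authors concluded that periodic orbits organize the eigenstates. Their evidence is numerical, so it leaves open the behavior of the fidelity, the sparsity, and the role of the orbits as $D\to\infty$.

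The same questions arise in semiclassical theory. Heller's scars \cite{Heller,Kaplan} led to wave functions adapted to individual orbits \cite{Polavieja} and to the short-periodic-orbit approach \cite{Vergini,VerginiCarlo}. Ermann and Saraceno built and numerically tested a scar basis for the baker map with periods up to about $\log_2D$ \cite{ES}. For a quartic oscillator, Revuelta \emph{et al.} found that the number of relevant scar functions per eigenstate is of the order of the ratio of the Heisenberg and Ehrenfest times \cite{Revuelta}. For a map this ratio is $D/\log D$. Recent numerical work examines how many orbits share a resonance of the open baker map \cite{EC}.

The rigorous results that we know address different questions. They construct scarred states on a fixed orbit \cite{FND,EN}, or prove quantum ergodicity and Weyl laws in shrinking windows for the baker map \cite{DNW,Shou}. We know of no proof that about $D$ scar functions represent the eigenstates of a chaotic system, sparsely or otherwise.

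We give such a proof for the baker map, with sparsity $O(D/\log D)$ and arbitrary accuracy. The main ingredient is an operator sum rule that recovers the powers of the propagator from periodic-orbit modes. Its zero-time case was anticipated heuristically in Appendix A of Ref.~\cite{ES}, on the basis of the uniformity principle \cite{HOA}. At nonzero time it is a Herman--Kluk formula \cite{HK} sampled on periodic points. We combine it with column-selection methods from numerical linear algebra \cite{BSS,BDM,CNW}.

Section~\ref{sec:baker} sets up the classical and quantum dynamics. Section~\ref{sec:scars} defines the scar functions and proves the sum rule, and Sec.~\ref{sec:selection} turns the sum rule into a dictionary. Section~\ref{sec:results} contains the three theorems, whose scope is discussed in Sec.~\ref{sec:discussion}.

\section{Classical and quantum baker maps}
\label{sec:baker}

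Throughout, $D$ is even and large, and $\ell=\log_2D$. We fix $0<\alpha<1/2$, put $\alpha'=\min(\alpha,\frac12-\alpha)$, and define
\begin{gather}
T=\lfloor\alpha\ell\rfloor,\qquad T'=\lfloor\alpha'\ell\rfloor,\qquad t_*=\lceil(\alpha+\tfrac12)\ell/2\rceil,\nonumber\\
L=\lceil\ell+7\log_2\ell\rceil,\qquad b=\lceil8\log_2\ell\rceil,\qquad\rho=4^{-b}.
\end{gather}
Here $T$ will be the propagation time and $L$ the period. We have $2T+T'\le2t_*$ and $\ell/2\le2t_*<\ell$. The length $2^{t_*}D^{-1/2}$ decays as a power of $D$, whereas $\rho$ decays only as a power of $\ell$.

The letter $C$ denotes absolute constants. Constants in $O(\cdot)$ may depend on the fixed parameters. A quantity is \emph{negligible} if it is uniformly $O(D^{-m})$ for every $m$, and $\simeq$ means equality up to a negligible error. The Frobenius norm is $\norm{\cdot}_F$.

\subsection{Classical baker map}

On points $z=(q,p)$ of the unit square, the map is
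\begin{equation}
B(q,p)=\Big(2q-\nu,\frac{p+\nu}{2}\Big),\qquad\nu=\lfloor2q\rfloor .
\end{equation}
It shifts the binary digits of $q=0.\nu_0\nu_1\ldots$ and $p=0.\nu_{-1}\nu_{-2}\ldots$. A word $\bm\nu$ of length $L$ gives the periodic point $\big((\bm\nu)_2,(\bm\nu^{\rm rev})_2\big)/(2^L-1)$.

With denominator $2^L$, these points form the van der Corput--Hammersley set. That set has $2^L|\mathcal R|+O(L)$ points in every axis-parallel rectangle $\mathcal R$ of the unit square \cite{Matousek}. The periodic points are a dilation of it by a factor larger than one, so every axis-parallel rectangle of the plane contains at most $2^L|\mathcal R|+O(L)$ of them. An axis-aligned Gaussian $\Gamma$ of height one is an average of indicator functions of such rectangles. Hence
\begin{equation}
\sum_{y}\Gamma(y)\le2^L\int_{\mathbb R^2}\Gamma+O(L),
\label{eq:quadrature}
\end{equation}
where $y$ runs over the $2^L$ periodic points.

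A point is \emph{interior} if both coordinates are at distance at least $\rho$ from $\{0,\frac12,1\}$. A cyclic word of length at least $\ell/2$, and its orbit, are \emph{regular} if the blocks $\nu_j\cdots\nu_{j+b-1}$ at different cyclic positions are distinct. Similarly, $\mathcal G$ is the set of points whose blocks with $|j|\le t_*+2b$ are distinct.

\begin{lemma}\label{lem:regular}
The fraction of irregular words of length $L$ and the area of the complement of $\mathcal G$ are $O(\ell^{-6})$. The points of a regular orbit are interior, and their positions differ pairwise by at least $\rho$. The same holds for the points $B^tz$, $|t|\le t_*$, when $z\in\mathcal G$.
\end{lemma}

\begin{proof}
Two given blocks coincide with probability $2^{-b}\le\ell^{-8}$, and there are $O(\ell^2)$ pairs. Distinctness excludes runs of $b+1$ equal digits. Both coordinates therefore stay at distance $2^{-b-2}$ or more from the multiples of $1/2$, and $q$ stays at distance $2^{-2b-1}$ or more from the multiples of $2^{-b}$. Different blocks place $q$ in different dyadic intervals of length $2^{-b}$.
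\end{proof}

\subsection{Antiperiodic quantization}

With $q_j=(j+\frac12)/D$ and $(G_D)_{jk}=D^{-1/2}\e^{-2\pi\ii Dq_jq_k}$, the Balazs--Voros--Saraceno propagator \cite{BV,Saraceno} is
\begin{equation}
U=G_D^\dagger\,(G_{D/2}\oplus G_{D/2}),\qquad U\ket{\psi_n}=\e^{\ii\varphi_n}\ket{\psi_n}.
\end{equation}
The $\psi_n$ form an arbitrary orthonormal eigenbasis. For a function $h$ on the circle, $h(U)$ has eigenvalues $h(\varphi_n)$ in this basis.

We compare $U$ with an exact dynamics on the line. The normalized packets
\begin{equation}
g_{z,\sigma}(x)=(2D)^{1/4}\sigma^{-1/2}\,\e^{-\pi D(x-q)^2/\sigma^2+2\pi\ii Dp(x-q/2)}
\end{equation}
have overlaps
\begin{equation}
|\braket{g_{z,\sigma}}{g_{z',\sigma'}}|=\Big(\frac{2\sigma\sigma'}{\sigma^2+\sigma'^2}\Big)^{1/2}\exp\Big[-\pi D\,\frac{\Delta q^2+\sigma^2\sigma'^2\Delta p^2}{\sigma^2+\sigma'^2}\Big].
\label{eq:overlap}
\end{equation}
If $\sigma=\sigma'$, the phase of the overlap is $\pi D(qp'-q'p)$, independently of $\sigma$. If $z=z'$ and $\sigma'/\sigma=2^s$, the overlap equals
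\begin{equation}
\gamma_s=[\cosh(s\ln2)]^{-1/2}\le2^{(1-|s|)/2}.
\end{equation}
Define the unitary operators $U_\nu f(x)=2^{-1/2}\e^{\ii\pi D\nu x}f\big((x+\nu)/2\big)$. Substitution, with $D$ even, gives
\begin{equation}
U_\nu g_{z,\sigma}=\e^{2\pi\ii DS(z)}g_{Bz,2\sigma},\qquad S(z)=\nu\Big(\frac q2+\frac p4+\frac14\Big),\qquad\nu=\lfloor2q\rfloor .
\label{eq:line}
\end{equation}
For $t\ge0$ we write $\theta_t(z)=2\pi D\sum_{j=0}^{t-1}S(B^jz)$ and $\theta_{-t}(z)=-\theta_t(B^{-t}z)$.

Packets on the torus are $\ket{z,\sigma}=\mathcal Pg_{z,\sigma}$, where $(\mathcal Pf)_j=D^{-1/2}\sum_m(-1)^mf(q_j+m)$. We abbreviate $\ket z=\ket{z,1}$. The next lemma is a version of known propagation estimates \cite{BDB,DNW}. Because we need the phases, it is proved in Appendix~\ref{app:packets}.

\begin{lemma}\label{lem:packets}
The identity $D\int\ket z\bra z\,dz=1$ holds, with the integral over the unit square. If $z$ is interior, $z'$ lies in the square, and $2^{-t_*}\le\sigma,\sigma'\le2^{t_*}$, then
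\begin{equation}
\braket{z,\sigma}{z',\sigma'}\simeq\braket{g_{z,\sigma}}{g_{z',\sigma'}},\qquad U\ket{z,\sigma}\simeq\e^{2\pi\ii DS(z)}\ket{Bz,2\sigma}.
\end{equation}
\end{lemma}

By iteration, if $z$ belongs to $\mathcal G$ or to a regular orbit, then
\begin{equation}
U^t\ket z\simeq\e^{\ii\theta_t(z)}\ket{B^tz,2^t},\qquad|t|\le t_* .
\label{eq:propagation}
\end{equation}

\subsection{Phase-space representation}

A unit vector $a$ has Husimi density $H_a(z)=|\braket za|^2$, with $D\int H_a=1$. We use two measures of localization. The first is the functional of Ref.~\cite{MBC} in the limit of a fine grid,
\begin{equation}
\mu(a)=\Big(2D\int H_a^2\,dz\Big)^{-1}.
\end{equation}
It is close to one for a coherent state and of order $D$ for a uniformly spread state. A single peak on an extended background can make $\mu$ small, so we also control the whole distribution. We say that $a$ is \emph{confined to $\mathcal N$ cells} if the weight of $DH_a$ outside some set of area $\mathcal N/D$ is negligible.

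For interior points $x_j$ at mutual distance at least $\rho$,
\begin{equation}
\sum_jH_a(x_j)^2\le C/\mu(a).
\label{eq:sampling}
\end{equation}
Indeed, $\braket{x_j}a=D\int\braket{x_j}z\braket za\,dz$ and $D\int|\braket{x_j}z|\,dz\simeq2$. Jensen's inequality gives $H_a(x_j)^2\le9D\int|\braket{x_j}z|H_a(z)^2dz$, and $\sum_j|\braket{x_j}z|\le2$ for every $z$.

\section{Semiclassical scar dictionary}
\label{sec:scars}

\subsection{Periodic-orbit modes and scar functions}

Let $x_j=B^jx_0$ be a regular orbit $\bm\nu$ of period $L$, and put $\theta_j=\theta_j(x_0)$. For $k=0,\ldots,L-1$, its Bohr--Sommerfeld quasienergies and modes are \cite{ES}
\begin{equation}
\epsilon_{\bm\nu,k}=\frac{\theta_L+2\pi k}{L},\qquad\ket{\phi_{\bm\nu}^k}=\frac1{\sqrt L}\sum_{j=0}^{L-1}\e^{\ii(\theta_j-j\epsilon_{\bm\nu,k})}\ket{x_j}.
\end{equation}
We take the sign of $\theta_j$ from Ref.~\cite{ES}, which makes the summand $L$-periodic in $j$. The scar function is the unit vector
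\begin{equation}
\ket{f_{\bm\nu,k}}\propto\sum_{|t|\le T}w_t\,\e^{-\ii\epsilon_{\bm\nu,k}t}\,U^t\ket{\phi_{\bm\nu}^k},\qquad w_t\propto\e^{-t^2/2t_{\rm E}^2},\qquad\sum_{|t|\le T}w_t^2=1,
\label{eq:scar}
\end{equation}
with $t_{\rm E}=\ell/2$. This is the window of Ref.~\cite{MBC}, cut off at $T$. We do not symmetrize. Every $w_t$ with $|t|\le T$ is comparable to $T^{-1/2}$, and $(\sum_tw_t)^2\le2T+1$. The same definitions apply to other periods.

Equation~\eqref{eq:propagation}, a shift of $j$, and Lemma~\ref{lem:regular} give
\begin{equation}
\ket{f_{\bm\nu,k}}\simeq\frac1{\sqrt{LZ}}\sum_j\e^{\ii(\theta_j-j\epsilon_{\bm\nu,k})}\sum_tw_t\ket{x_j,2^t},\qquad Z=\sum_{t,t'}w_tw_{t'}\gamma_{t-t'},
\label{eq:shape}
\end{equation}
where $1\le Z\le\sum_s\gamma_s$.

\begin{lemma}\label{lem:localization}
Each $f_{\bm\nu,k}$ is confined to $O(D^\alpha\ell^3)$ cells and satisfies $LT^2/C\le\mu(f_{\bm\nu,k})\le CLT^2$.
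\end{lemma}

\begin{proof}
Around each $x_j$ take the rectangle $|\Delta q|\le2^T\ell D^{-1/2}$, $|\Delta p|\le\ell D^{-1/2}$, and its transpose. By Eqs.~\eqref{eq:overlap} and \eqref{eq:shape}, $H_f$ is negligible outside their union, whose area is at most $8L\ell^22^T/D$.

Next, $H_f(x_j)\simeq(\sum_tw_t\gamma_t)^2/(LZ)\ge w_0^2/(LZ)$, so Eq.~\eqref{eq:sampling} gives the upper bound on $\mu$. For the lower bound, the function $\braket z{x_j,2^t}$ has norm at most $\gamma_t^{1/2}$ in $L^4(D\,dz)$, and different $j$ have disjoint supports, both up to negligible errors. Minkowski's inequality gives $D\int H_f^2\le CL^{-1}(w_0\sum_t\gamma_t^{1/2})^4\le C/(LT^2)$.
\end{proof}

\subsection{Operator sum rule}

Let $\mathcal X$ be the set of points on regular orbits of period $L$, and write $|\mathcal X|=(1-\beta)2^L$ with $\beta=O(\ell^{-6})$. Summing over these orbits, define
\begin{equation}
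W_s=\sum_{\bm\nu,k}\e^{\ii s\epsilon_{\bm\nu,k}}\ket{\phi_{\bm\nu}^k}\bra{\phi_{\bm\nu}^k}=\sum_{x\in\mathcal X}\e^{\ii\theta_s(x)}\ket{B^sx}\bra x .
\end{equation}
The second form follows because the sum over $k$ keeps only the terms $\ket{x_j}\bra{x_{j'}}$ with $j\equiv j'+s \pmod L$.

\begin{proposition}\label{prop:sumrule}
Uniformly for $|s|\le2t_*$,
\begin{equation}
\norm{D2^{-L}W_s-\gamma_sU^s}_F^2=O(D\ell^{-6}).
\end{equation}
\end{proposition}

\begin{proof}
Since $W_{-s}=W_s^\dagger$, take $s=s_1+s_2$ with $0\le s_1,s_2\le t_*$. Propagate $\ket x$ forward by $s_1$ steps and $\ket{B^sx}$ backward by $s_2$ steps. The two packets then have the same center and width ratio $2^s$, so $\bra{B^sx}U^s\ket x\simeq\e^{\ii\theta_s(x)}\gamma_s$. Thus
\begin{equation}
\Tr(U^{-s}W_s)\simeq|\mathcal X|\gamma_s .
\label{eq:cross}
\end{equation}

We also have
\begin{equation}
\norm{W_s}_F^2=\sum_{x,y\in\mathcal X}\e^{\ii[\theta_s(y)-\theta_s(x)]}\braket{B^sx}{B^sy}\braket yx .
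\label{eq:double}
\end{equation}
A term is negligible unless $|x-y|$ and $|B^sx-B^sy|$ are both at most $d=\ell D^{-1/2}$. Consider such a pair. The difference of positions doubles at each step while the symbols agree. All iterates are interior and $2^{t_*}d<\rho$, so the first $s_1$ symbols agree. The same argument for the momenta, run backward from time $s$, shows that the last $s_2$ symbols agree.

The same product of operators $U_\nu$ therefore propagates both packets on the line. Unitarity and Eq.~\eqref{eq:line} give
\begin{equation}
\braket{g_{x,1}}{g_{y,1}}=\e^{\ii[\theta_s(y)-\theta_s(x)]}\braket{g_{B^sx,2^s}}{g_{B^sy,2^s}}.
\end{equation}
The phase of the last overlap is unchanged when its common width is reset to one. All phases in this term of Eq.~\eqref{eq:double} thus cancel. With $(\Delta q,\Delta p)=y-x$, the term equals, up to a negligible error,
\begin{equation}
\exp\Big\{-\frac{\pi D}{2}\big[(1+4^s)\Delta q^2+(1+4^{-s})\Delta p^2\big]\Big\}.
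\end{equation}
This Gaussian is positive and has integral $\gamma_s^2/D$. Extending the sum to all periodic points $y$ and using Eq.~\eqref{eq:quadrature}, we obtain
\begin{equation}
\norm{W_s}_F^2\le|\mathcal X|\,\big[2^L\gamma_s^2/D+O(L)\big].
\end{equation}
Together with Eq.~\eqref{eq:cross}, this bounds the squared norm in the statement by
\begin{equation}
(1-\beta)\gamma_s^2D+O(LD^22^{-L})-2(1-\beta)\gamma_s^2D+\gamma_s^2D=\beta\gamma_s^2D+O(LD^22^{-L}).
\end{equation}
Both terms are $O(D\ell^{-6})$, because $2^L\ge D\ell^7$.
\end{proof}

\subsection{Counting eigenphases}

For $0<|s|\le2t_*$ and $x\in\mathcal X$, split the evolution in $\bra xU^s\ket x$ as above. The result is an overlap of packets at two different points of a regular orbit, and is negligible. Hence $\Tr(U^sW_0)\simeq0$, and the zero-time sum rule gives
\begin{equation}
\Tr U^s=O(D\ell^{-3}),\qquad0<|s|\le2t_* .
\label{eq:traces}
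\end{equation}
For any arc $I$, Selberg's trigonometric polynomials of degree $2t_*$ satisfy $m_-\le1_I\le m_+$ and have mean values $|I|/2\pi\pm1/(2t_*+1)$ \cite{Montgomery}. Their Fourier coefficients are consequently at most $|I|/2\pi+2/\ell$ in modulus. Taking the traces of $m_\pm(U)$ gives
\begin{equation}
\Big|\#\{n:\varphi_n\in I\}-\frac{D|I|}{2\pi}\Big|\le\frac{3D}{\ell}.
\label{eq:weyl}
\end{equation}
This is the form that we need of the windowed Weyl law of Ref.~\cite{Shou}.

\section{Selection of a sparse quantum dictionary}
\label{sec:selection}

\subsection{Resolving families}

Consider finitely many unit vectors $a_i$ with quasienergies $\epsilon_i$ and weights $0\le\omega_i\le1$. We call this family \emph{resolving} if
\begin{equation}
\Big\lVert\sum_i\omega_i\e^{\ii s\epsilon_i}\ket{a_i}\bra{a_i}-\hat\kappa_sU^s\Big\rVert_F=O(\sqrt D\,\ell^{-2}),\qquad|s|\le T',
\label{eq:resolving}
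\end{equation}
where $\hat\kappa_s=\int\kappa(\theta)\e^{\ii s\theta}d\theta$ for an even probability density $\kappa$ on $(-\pi,\pi]$ with $\kappa(\theta)\le C/(T\theta^2)$.

\begin{lemma}\label{lem:resolving}
The scar functions of the regular orbits of period $L$ form a resolving family, with weights $ZD2^{-L}$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:scar}, the sum in Eq.~\eqref{eq:resolving} equals
\begin{equation}
D2^{-L}\sum_{t,t'}w_tw_{t'}\,U^tW_{s-t+t'}U^{-t'}
\end{equation}
up to a negligible error. Since $|s-t+t'|\le2t_*$, Proposition~\ref{prop:sumrule} applies to each term. The total error is $O(T\sqrt D\ell^{-3})$. The main term is $\sum_{t,t'}w_tw_{t'}\gamma_{s-t+t'}U^s$ for the stated weights. Dividing all weights by $Z$ normalizes it to $\hat\kappa_sU^s$, with
\begin{equation}
\kappa(\theta)=\frac1{2\pi Z}\Big|\sum_tw_t\e^{\ii t\theta}\Big|^2\sum_s\gamma_s\e^{\ii s\theta}.
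\end{equation}
The weights in the statement are understood with this normalization, so that $\omega_i=D2^{-L}$ in Eq.~\eqref{eq:resolving}. The last factor of $\kappa$ is bounded. It is nonnegative because $(\gamma_{s-s'})$ is a Gram matrix. Summation by parts gives $|\sum_tw_t\e^{\ii t\theta}|\le\pi w_0/|\theta|$, and the definition of $Z$ gives $\int\kappa=1$.
\end{proof}

\subsection{Column selection}

The family just obtained has about $D\ell^7$ members, so most must be discarded. We use the barrier method of Batson, Spielman, and Srivastava \cite{BSS}, in the two-set form of Ref.~\cite{BDM} and with a weighted potential of the kind used for stable-rank bounds \cite{CNW}. Appendix~\ref{app:barrier} proves the version needed here.

\begin{lemma}\label{lem:selection}
Let $Y\ne0$ have columns $y_i\in\CC^D$ of norm at most one, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $YY^\dagger$. Suppose that, for an integer $r<D$ and some $\tau>0$,
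\begin{equation}
\sum_j\lambda_j\le r,\qquad\lambda_{r+1}\le\tau,\qquad\sum_{j>r}\lambda_j\le\tau r .
\label{eq:hypotheses}
\end{equation}
For $0<\eta\le1$ there is a set of at most $\lceil(1+\eta)r\rceil$ indices with the following property. For every $\xi$ there is a $\zeta$ supported on this set such that
\begin{equation}
\norm{Y\zeta-Y\xi}\le\frac{13\sqrt\tau}{\eta}\norm\xi,\qquad\Big(\sum_i\norm{y_i}^2|\zeta_i|^2\Big)^{1/2}\le\frac{12}{\eta}\norm\xi .
\end{equation}
The set is determined by $Y^\dagger Y$ and the parameters.
\end{lemma}

\subsection{Reconstruction in quasienergy windows}

As in Ref.~\cite{MBC}, the fidelity of a reconstruction $\widetilde\psi$ of a unit vector $\psi$ is $F=|\braket\psi{\widetilde\psi}|^2/\norm{\widetilde\psi}^2$. It satisfies $F\ge1-\norm{\psi-\widetilde\psi}^2$, and a least-squares fit on the same active atoms can only increase it.

\begin{proposition}\label{prop:dictionary}
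Fix $\eta,\delta\in(0,1)$. For large $D$, one can select from any resolving family $M\le(1+\eta)D$ atoms and distribute them among equal arcs that partition the circle, with at most
\begin{equation}
K=\frac{C}{\eta^3\delta}\,\frac{D}{\alpha'\log_2D}
\label{eq:K}
\end{equation}
atoms per arc, so that the following holds.

(i) All but $O(D\ell^{-3})$ eigenstates lie within distance $\sqrt\delta$ of a combination $\sum_mc_ma_m$ of the atoms of their own arc, with $\norm c\le240/\eta$.

(ii) After $O(D\ell^{-3})$ auxiliary vectors are added, within the same bounds on $M$ and $K$, every eigenstate lies within $\sqrt\delta$ of the span of the atoms of its arc.
\end{proposition}

\begin{proof}
We prove this with $M\le(1+10\eta)D$ and $\norm c\le24/\eta$, and then replace $\eta$ by $\eta/10$. Put $\tau=\delta\eta^2/841$ and $R=C_1/(\eta\tau)$, with $C_1$ a large absolute constant. Divide the circle into $J=\lfloor T'/R\rfloor$ equal arcs, and fix one of them, $I$.

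\emph{Frame operator.} Let $\chi$ be the convolution of $1_I$ with the Fej\'er probability density of degree $T'$. Then $0\le\chi\le1$, its mean is $1/J$, and its Fourier coefficients are at most $1/J$ in modulus. Take the columns $y_i=[\omega_i\chi(\epsilon_i)]^{1/2}a_i$. Since $(2T'+1)/J=O(1)$, Eq.~\eqref{eq:resolving} gives
\begin{equation}
YY^\dagger=h(U)+E,\qquad h=\chi*\kappa,\qquad\norm E_F=O(\sqrt D\,\ell^{-2}).
\label{eq:frame}
\end{equation}
Both $\kappa$ and the Fej\'er density are even and bounded by $C/(T'\theta^2)$. The same holds for their convolution, because one of two angles adding up to $\theta$ has modulus at least $|\theta|/2$. Using $T'|I|\ge2\pi R$, we find
\begin{equation}
h\ge\frac12-\frac CR\ge\frac13\ \text{ on }I,\qquad h(\theta)\le\frac{C}{R\eta}\min\Big(1,\frac1{\eta j^2}\Big)\ \text{ if }\operatorname{dist}(\theta,I)\ge j\eta|I|,\ j\ge1 .
\label{eq:h}
\end{equation}

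\emph{Effective rank.} We check Eq.~\eqref{eq:hypotheses} with $r=\lceil(1+4\eta)D/J\rceil$. Equations~\eqref{eq:traces} and \eqref{eq:frame} give $\Tr YY^\dagger=D/J+O(D\ell^{-2})\le r$.

Let $I^+$ be $I$ enlarged by $\eta|I|$ on each side. Since $3/\ell\le\eta/J$, Eq.~\eqref{eq:weyl} shows that $I^+$ contains at most $(1+3\eta)D/J$ eigenphases. Outside $I^+$ we have $h\le\tau/2$. Let $\mathcal E$ be spanned by the eigenvectors of $E$ whose eigenvalues exceed $\tau/2$ in modulus. Its dimension is at most $4\norm E_F^2/\tau^2=O(D\ell^{-4})$. The vectors orthogonal to $\mathcal E$ and to the eigenstates in $I^+$ form a subspace of codimension at most $r$. On its unit vectors the quadratic form of $YY^\dagger$ is at most $\tau$. Hence $\lambda_{r+1}\le\tau$.

Each arc of length $\eta|I|$ contains at most $2\eta D/J$ eigenphases. Covering the complement of $I^+$ by such arcs, we obtain from Ky Fan's variational principle and Eq.~\eqref{eq:h}
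\begin{equation}
\sum_{j>r}\lambda_j\le\sum_{\varphi_n\notin I^+}h(\varphi_n)+\sqrt D\,\norm E_F\le\frac{CD}{R\eta J}+O(D\ell^{-2})\le\tau r .
\end{equation}
Lemma~\ref{lem:selection} now selects at most $\lceil(1+\eta)r\rceil\le CRD/T'$ atoms for $I$, which gives Eq.~\eqref{eq:K}. The total over all arcs, counting repetitions, is at most $(1+9\eta)D+3J$.

\emph{Reconstruction.} At most $\norm E_F^2/\tau=O(D\ell^{-4})$ eigenstates have $\norm{E\psi_n}>\sqrt\tau$. Over all arcs this excludes $O(D\ell^{-3})$ states. For any other $\psi_n$ with $\varphi_n\in I$, put $\xi=Y^\dagger\psi_n/h(\varphi_n)$. Then $\norm\xi^2\le3+9\sqrt\tau\le4$ and $\norm{Y\xi-\psi_n}\le3\sqrt\tau$. The lemma gives
\begin{equation}
\norm{Y\zeta-\psi_n}\le29\sqrt\tau/\eta=\sqrt\delta .
\end{equation}
The coefficients $c_i=\norm{y_i}\zeta_i$ have norm at most $24/\eta$. This proves (i).

For (ii), add a basis of $\mathcal E$ to the atoms of $I$, and let $P$ project on the orthogonal complement of their joint span. Then $\norm{PY}\le13\sqrt\tau/\eta$ and $\norm{PEP}\le\tau/2$. Every eigenstate in $I$ satisfies $\ket{\psi_n}\bra{\psi_n}\le3h(U)$, so
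\begin{equation}
\norm{P\psi_n}^2\le3\norm{P(YY^\dagger-E)P}\le510\,\tau/\eta^2<\delta .\qedhere
\end{equation}
\end{proof}

\section{Results}
\label{sec:results}

\subsection{Sparse reconstruction without training}

The main result is that a nearly minimal set of scar functions represents the spectrum to any fixed accuracy, while each eigenstate uses a vanishing fraction of the set.

\begin{theorem}\label{thm:main}
Fix $0<\alpha<1/2$ and $\eta,\delta\in(0,1)$. For every sufficiently large even $D$ there is a dictionary of at most $(1+\eta)D$ scar functions, all of period $L=\lceil\log_2D+7\log_2\log_2D\rceil$, with the following properties.

(a) It is selected using only the quasienergies and mutual overlaps of the scar functions.

(b) Every atom is confined to $O(D^\alpha\log^3D)$ cells and has $\mu=O(\log^3D)$.

(c) All but $O(D/\log^3D)$ eigenstates are reconstructed with $F\ge1-\delta$ from at most $K=O(D/\log D)$ atoms, with $K$ given by Eq.~\eqref{eq:K}. The eigenphase determines the active set, and the coefficient vector has norm at most $240/\eta$.

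(d) With $O(D/\log^3D)$ auxiliary atoms, which need not be localized, $F\ge1-\delta$ holds for every eigenstate within the same bounds on $M$ and $K$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:dictionary} to the family of Lemma~\ref{lem:resolving}. Part (b) follows from Lemma~\ref{lem:localization}.
\end{proof}

For example, $\eta=0.2$ reproduces the overcompleteness used in Ref.~\cite{MBC}, and $\delta=10^{-3}$ gives fidelity $0.999$ for large $D$. Every eigenstate is unseen, since none enters the construction.

This last point matters because held-out eigenstates are constrained by orthogonality to the training set. In the benchmark of Ref.~\cite{MBC}, take the $218$ training states as atoms. Split their $24$-dimensional orthogonal complement into $12$ orthogonal planes, and add the six Pauli eigenvectors of each plane. This gives exactly $290$ atoms. A unit vector of the complement has weight at most $1/3$ in its four lightest planes. Use the best single atom in each of these, which loses a fraction at most $(1-3^{-1/2})/2$ of that weight, and two atoms in each other plane. With $K=20$, every validation state then has
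\begin{equation}
F\ge1-(1-3^{-1/2})/6>0.929 .
\end{equation}
These atoms are not localized, and the argument works for any orthonormal basis. The value $0.876$ therefore does not by itself indicate dynamical structure.

\subsection{Comparison between trajectory atoms and scar functions}

We next ask whether localization and sparsity at the level of Theorem~\ref{thm:main} require scar-like atoms. They do not. The alternative uses packets filtered along open trajectory segments, in the spirit of Ref.~\cite{Davis}.

\begin{theorem}\label{thm:open}
Under the hypotheses of Theorem~\ref{thm:main}, there is a dictionary of at most $(1+\eta)D$ atoms, also built without eigenstates, that satisfies parts (c) and (d). Each of its atoms has the following properties.

(a) It is confined to $O(D^\alpha\log^2D)$ cells and has $\mu\le CT^2$. This is smaller than the value for the scar functions of Theorem~\ref{thm:main} by a factor of order at least $\log D$.

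(b) Its weight on the span of all scar functions of period at most $\ell-10\log_2\ell$ is $O(1/\log D)$.

(c) Its squared overlap with each scar function of a regular orbit, of any period at least $\ell/2$, is $O(1/\log D)$.
\end{theorem}

\begin{proof}
Let $Q$ project on the span in (b). There is one scar function per periodic point, so $\Tr Q\le2D\ell^{-10}$. For every $t$, $\int\norm{QU^t\ket z}^2dz=\Tr Q/D$. Remove from $\mathcal G$ the points with $\norm{QU^t\ket z}>1/\ell$ for some $|t|\le T$, and call the remainder $\mathcal G'$. By Markov's inequality its complement still has area $O(\ell^{-6})$.

The operator $1-D\int_{\mathcal G'}\ket z\bra z\,dz$ lies between zero and one and has trace $O(D\ell^{-6})$. A sufficiently fine Riemann sum therefore gives points $z_i\in\mathcal G'$ and weights $0\le v_i\le1$ with
\begin{equation}
\Big\lVert\sum_iv_i\ket{z_i}\bra{z_i}-1\Big\rVert_F=O(\sqrt D\,\ell^{-3}).
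\end{equation}
For $\epsilon_k=2\pi k/L$, $0\le k<L$, define
\begin{equation}
\ket{a_{i,k}}\propto\sum_{|t|\le T}w_t\e^{-\ii\epsilon_kt}U^t\ket{z_i}.
\end{equation}
The packets in this sum have separated centers, so the normalization factor is $\simeq1$. Give these vectors the weights $v_i/L$. In Eq.~\eqref{eq:resolving}, the sum over $k$ keeps only $t-t'=s$ and leaves $\sum_tw_tw_{t-s}U^t(\sum_iv_i\ket{z_i}\bra{z_i})U^{s-t}$. The family is thus resolving, with $\kappa=|\sum_tw_t\e^{\ii t\theta}|^2/2\pi$, and Proposition~\ref{prop:dictionary} applies.

The packet at time $t$ is confined to $4\ell^22^{|t|}$ cells. Also $H_a(z_i)\simeq w_0^2$, so Eq.~\eqref{eq:sampling} and Lemma~\ref{lem:localization} complete (a). Part (b) follows from $\norm{Qa}\le C\sum_tw_t/\ell$.

For (c), let $f$ belong to a regular orbit of period $L'$. At most one point of that orbit is closer than $\rho/2$ to $B^tz_i$. Equations~\eqref{eq:overlap} and \eqref{eq:shape} give $|\bra fU^t\ket{z_i}|\le Cw_0/\sqrt{L'}$. Summing with the weights $w_t$ gives $|\braket fa|^2\le C/L'$.
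\end{proof}

\subsection{Optimal representational efficiency}

Any dictionary of $M$ atoms has mean fidelity $\overline F\le M/D$ over the eigenbasis. Indeed, each fidelity is at most $\bra{\psi_n}P\ket{\psi_n}$, where $P$ projects on the span of the dictionary. There are fewer than $2^{L'+1}$ scar functions of period at most $L'$, so a dictionary made of them needs
\begin{equation}
L'\ge\log_2D-1+\log_2\overline F .
\end{equation}
The size in Theorem~\ref{thm:main} is therefore optimal up to a factor arbitrarily close to one. The period is optimal up to an additive $O(\log\log D)$.

For the sparsity, call a representation \emph{banded} if each atom $a_m$ is used only for eigenphases in an arc $I_m$. The arcs may overlap and have any lengths. The mean number of atoms available per eigenstate is
\begin{equation}
\overline K=\frac1D\sum_m\#\{n:\varphi_n\in I_m\}.
\end{equation}
The next bound applies to arbitrary atoms, including atoms trained on the whole spectrum. Its proof adapts the dispersive argument used for delocalization of eigenfunctions \cite{Anantharaman,BL}.

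\begin{theorem}\label{thm:lower}
Let $\Lambda\ge1$, $2\le\mathcal N\le D$, and $M\le2D$. Suppose that each of $M$ unit vectors has Husimi weight at most $1/(100\Lambda^2)$ outside some set of area $\mathcal N/D$. Suppose that a banded representation in these atoms approximates at least half of the eigenstates within distance $1/2$, with coefficient vectors of norm at most $\Lambda$. Then, for large $D$,
\begin{equation}
\overline K\ge\frac{D}{C\Lambda^2\log_2\mathcal N}-\frac{10D}{\log_2D}.
\end{equation}
\end{theorem}

\begin{proof}
Define $t_*$ and $\mathcal G$ with $\alpha=1/4$. For a set $\Omega$ write $\mathcal T_\Omega=D\int_\Omega\ket z\bra z\,dz$, so that $0\le\mathcal T_\Omega\le1$. If $\Omega_m$ is the set associated with $a_m$, decompose
\begin{equation}
a_m=a_m'+a_m''+\mathcal T_{\mathcal G^c}a_m,\qquad a_m'=\mathcal T_{\mathcal G\cap\Omega_m}a_m,\qquad a_m''=\mathcal T_{\mathcal G\setminus\Omega_m}a_m .
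\end{equation}
Since $\mathcal T_\Omega^2\le\mathcal T_\Omega$, we have $\norm{a_m''}^2\le1/(100\Lambda^2)$ and $\Tr\mathcal T_{\mathcal G^c}^2=O(D\ell^{-6})$.

A successful reconstruction has $|\braket{\psi_n}{\widetilde\psi_n}|\ge1/2$ and $\norm{\widetilde\psi_n}\le3/2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\frac1{12}\le\Lambda^2\sum_{m:\,\varphi_n\in I_m}|\braket{\psi_n}{a_m'}|^2+\Lambda^2\sum_m|\braket{\psi_n}{a_m''}|^2+\frac94\norm{\mathcal T_{\mathcal G^c}\psi_n}^2 .
\end{equation}
Sum over the successful $n$. The left side gives at least $D/24$, the second term at most $D/50$, and the third $o(D)$. Hence
\begin{equation}
\sum_m\bra{a_m'}1_{I_m}(U)\ket{a_m'}\ge\frac{D}{50\Lambda^2}.
\label{eq:needed}
\end{equation}

For $z,z'\in\mathcal G$ and $|s|\le2t_*$, split the evolution between the two packets. Equation~\eqref{eq:overlap} gives $|\bra zU^s\ket{z'}|\le2\gamma_s$. Moreover, $(D\int_{\Omega_m}|\braket z{a_m}|\,dz)^2\le\mathcal N$. Therefore
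\begin{equation}
\sum_{|s|\le2t_*}|\bra{a_m'}U^s\ket{a_m'}|\le\sum_s\min(1,2\mathcal N\gamma_s)\le C\log_2\mathcal N .
\end{equation}
Replacing $1_{I_m}$ by its Selberg majorant bounds the $m$th term of Eq.~\eqref{eq:needed} by $C(|I_m|/2\pi+2/\ell)\log_2\mathcal N$. By Eq.~\eqref{eq:weyl}, $\sum_m|I_m|/2\pi\le\overline K+3M/\ell$. The left side of Eq.~\eqref{eq:needed} is thus at most $C(\overline K+10D/\ell)\log_2\mathcal N$.
\end{proof}

For $\delta\le1/4$, the dictionaries of Theorems~\ref{thm:main} and \ref{thm:open}, without auxiliary atoms, meet these hypotheses with $\mathcal N=D^{\alpha+o(1)}$ and $\Lambda=240/\eta$. This $\Lambda$ does not depend on $\alpha$. For all sufficiently small $\alpha$, the upper and lower bounds therefore agree up to constants that depend only on $\eta$ and $\delta$. The optimal sparsity in this class is
\begin{equation}
\overline K\asymp\frac{D}{\log\mathcal N}.
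\end{equation}

\section{Discussion and conclusions}
\label{sec:discussion}

Reference~\cite{MBC} suggested that a slightly overcomplete set of localized, scar-like states can represent chaotic eigenfunctions. Theorem~\ref{thm:main} proves this for the baker map in all large even dimensions, with arbitrary accuracy and with actual scar functions as atoms. It also establishes, for this map, the counting on which the short-periodic-orbit approach relies: about $D$ functions, periods close to the Ehrenfest time $\log_2D$, and $O(D/\log D)$ functions per eigenstate.

Theorem~\ref{thm:open} qualifies the physical interpretation. Open trajectory segments give the same reconstruction guarantees and a better value of the localization functional. In both constructions the sparsity comes from propagation for a time $T$, which narrows the quasienergy width to order $1/T$ and spreads a packet over about $2^T$ cells. This is compatible with the scar-like atoms observed at $D=242$, where the periodic points of period up to eight already outnumber the Planck cells.

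The results have several limits. They are asymptotic, and their constants give no useful bound at $D=242$. The time window is cut off before $t_{\rm E}$. Active sets are chosen from the eigenphase, and we prove nothing about matching pursuit or about the minimizers of the full training loss, which includes a Gram penalty. The selection procedure is not claimed to be faster than diagonalization. Finally, the lower bound assumes banded supports and bounded coefficients. Whether unrestricted supports allow greater sparsity, and whether the period can be lowered to $\log_2D+O(1)$, remain open.

\appendix

\section{Propagation of toroidal packets}
\label{app:packets}

We prove Lemma~\ref{lem:packets}. In the $(j,k)$ element of $D\int\ket z\bra z\,dz$, the integral over $p$ contains $\e^{2\pi\ii p[j-k+D(m-m')]}$, where $m,m'$ label periodic images. It vanishes unless $j=k$ and $m=m'$. The remaining sum and integral give $\sqrt{2D}\int_{\mathbb R}\e^{-2\pi Du^2}du=1$.

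Let $\mathcal Ff(p)=\sqrt D\int\e^{-2\pi\ii Dpx}f(x)\,dx$, and extend $q_j$ to $j\in\mathbb Z$. Poisson summation reads
\begin{equation}
D^{-1/2}\sum_{j\in\mathbb Z}\e^{-2\pi\ii Dpq_j}f(q_j)=\sum_m(-1)^m\mathcal Ff(p+m).
\label{eq:poisson}
\end{equation}
At $p=q_k$ this says $G_D\mathcal P=\mathcal P\mathcal F$.

Take $f=g_{z,\sigma}$ and $f'=g_{z',\sigma'}$. These functions and their transforms are Gaussians whose widths are smaller than $\rho$ by a power of $D$. Since $z$ is interior, periodic images contribute negligibly, and $\braket{\mathcal Pf}{\mathcal Pf'}\simeq D^{-1}\sum_{j\in\mathbb Z}\overline{f(q_j)}f'(q_j)$. By Eq.~\eqref{eq:poisson}, this equals $\sum_m(-1)^m\int\bar ff'\e^{-2\pi\ii Dmx}dx$. The terms with $m\ne0$ are overlaps of packets whose momenta differ by at least $\rho+|m|-1$. Their sum is negligible by Eq.~\eqref{eq:overlap}, which proves the overlap formula.

The vector $\mathcal Pf$ is negligible outside block $\nu=\lfloor2q\rfloor$. For an index $k$ in that block, put $p'=2q_k-\nu\in(0,1)$. The entries of the block are $\sqrt{2/D}\,\e^{-2\pi\ii Dp'(q_j-\nu/2)}$. Extending the sum to $\mathbb Z$ and using Eq.~\eqref{eq:poisson}, we obtain
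\begin{align}
[(G_{D/2}\oplus G_{D/2})\mathcal Pf]_k&\simeq\frac{\sqrt2}{D}\sum_{j\in\mathbb Z}\e^{-2\pi\ii Dp'(q_j-\nu/2)}f(q_j)\nonumber\\
&\simeq\sqrt{2/D}\;\e^{\ii\pi D\nu p'}\mathcal Ff(p')=D^{-1/2}(\mathcal FU_\nu f)(q_k).
\end{align}
For $k$ in the other block, the first and last expressions are both negligible. Thus $G_DU\mathcal Pf\simeq\mathcal P\mathcal FU_\nu f=G_D\mathcal PU_\nu f$, and Eq.~\eqref{eq:line} completes the proof.

\section{Barrier argument}
\label{app:barrier}

We prove Lemma~\ref{lem:selection}, adding zero columns to $Y$ if it has fewer than $r$. Let the columns of $V$ be $r$ leading orthonormal right singular vectors of $Y$, and put $Y_\perp=Y(1-VV^\dagger)$. Then $\norm{Y_\perp}^2\le\tau$ and $\norm{Y_\perp}_F^2\le\tau r$. With coordinate vectors $e_i$, define
\begin{equation}
v_i=V^\dagger e_i,\qquad u_i=2^{-1/2}\big(\tau^{-1/2}Y_\perp e_i\oplus\norm{y_i}e_i\big),\qquad\Sigma=\sum_iu_iu_i^\dagger .
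\end{equation}
The hypotheses give $\sum_iv_iv_i^\dagger=1$, $0\ne\Sigma\le1$, and $\Tr\Sigma\le r$.

Put $r'=\lceil(1+\eta)r\rceil$, $x=\sqrt{r/r'}$, and $d=2/(1-x)$. Note that $1-x\ge\eta/4$. We build $X_-=\sum_i\beta_iv_iv_i^\dagger$ and $X_+=\sum_i\beta_iu_iu_i^\dagger$ in $r'$ steps, keeping $X_->l_-$, $X_+<l_+$, and
\begin{equation}
\Phi_-=\Tr(X_--l_-)^{-1}\le x,\qquad\Phi_+=\Tr[\Sigma(l_+-X_+)^{-1}]\le1/d .
\end{equation}
These conditions hold initially with $\beta_i=0$, $l_-=-\sqrt{rr'}$, and $l_+=dr$. Each step raises $l_-$ by one and $l_+$ by $d$, and increases a single weight.

Let $R_-=(X_--l_--1)^{-1}$, which is positive because $\Phi_-<1$, and let $R_+=(l_++d-X_+)^{-1}$. The numbers $\Delta_-=\Tr R_--\Phi_-$ and $\Delta_+=\Phi_+-\Tr(\Sigma R_+)$ are positive. By the Sherman--Morrison formula, increasing $\beta_i$ by $t>0$ preserves all the conditions provided that
\begin{equation}
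A_i^+:=\frac{u_i^\dagger R_+\Sigma R_+u_i}{\Delta_+}+u_i^\dagger R_+u_i<\frac1t\le\frac{v_i^\dagger R_-^2v_i}{\Delta_-}-v_i^\dagger R_-v_i=:A_i^- .
\end{equation}
The resolvent identity gives $\Delta_+\ge d\Tr(\Sigma R_+^2)$. Since $\Sigma\le1$,
\begin{equation}
\sum_iA_i^+\le1/d+\Tr(\Sigma R_+)<2/d=1-x .
\end{equation}
Let $\varrho_j>1$ be the eigenvalues of $X_--l_-$, and put $\Xi=\sum_j\varrho_j^{-1}(\varrho_j-1)^{-2}$. Then $\Delta_-=\sum_j\varrho_j^{-1}(\varrho_j-1)^{-1}$ and $\Tr R_-^2=\Delta_-+\Xi$. The Cauchy--Schwarz inequality gives $\Delta_-^2\le\Phi_-\Xi\le\Xi$, so
\begin{equation}
\sum_iA_i^-=1+\Xi/\Delta_--\Phi_--\Delta_-\ge1-x .
\end{equation}
Some index therefore has $A_i^->A_i^+\ge0$, and we take $t=1/A_i^-$.

After $r'$ steps, $X_->r'(1-x)$ and $X_+<2dr'$. Divide the weights by $r'(1-x)$ and let $\mathsf B=\operatorname{diag}(\beta_i)$. Now $X_-=V^\dagger\mathsf BV\ge1$ and $X_+\le64/\eta^2$. The two diagonal blocks of the last inequality give
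\begin{equation}
\norm{Y_\perp\mathsf B^{1/2}}^2\le128\tau/\eta^2,\qquad\beta_i\norm{y_i}^2\le128/\eta^2 .
\label{eq:blocks}
\end{equation}
Given $\xi$, set $\xi'=\mathsf B^{1/2}VX_-^{-1}V^\dagger\xi$ and $\zeta=\mathsf B^{1/2}\xi'$. Then $\norm{\xi'}\le\norm\xi$, and $\zeta$ is supported on the at most $r'$ selected indices. Since $V^\dagger\zeta=V^\dagger\xi$, we have $Y\zeta-Y\xi=Y_\perp\mathsf B^{1/2}\xi'-Y_\perp\xi$. Both bounds of the lemma follow from Eq.~\eqref{eq:blocks}. The construction depends only on inner products of the columns of $Y$.

\end{document}
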